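# Immersed DGA maps by cancellation: a short proof of the Pan–Rutherford theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Rutherford associated to a conical Legendrian cobordism $\Sigma$ a diagram of differential graded algebras $\mathcal A(\Lambda_+)\to\mathcal A(\Sigma)\hookleftarrow\mathcal A(\Lambda_-)$, and proved that it is invariant up to immersed homotopy. We give a shorter proof of the full theorem from the same analytic foundations. The diagram is obtained, by cancelling generators, from the two boundary inclusions of a Legendrian surface with standard ends. The same cancellation lemma handles births and deaths of Reeb chords, and invariance follows.

## 1. The theorem

### 1.1 Algebra

Algebras are unital, defined over $\mathbb Z/2$, and graded by $\mathbb Z/n$ for a fixed $n\ge0$. A DGA is *triangular* if it is free on finitely many ordered homogeneous generators, and the differential of each generator involves only earlier ones.

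An *elementary automorphism* adds to one generator a polynomial in the others. A *tame isomorphism* is a composition of these with a bijection of generators. A *stabilization* of $B$ is a free product $B*S$, where $S$ is free on pairs $e,e'$ with $\partial e=e'$.

DGA maps are *homotopic*, $\phi\simeq\psi$, if $\phi+\psi=\partial H+H\partial$ for a $(\phi,\psi)$-derivation $H$ of degree one. This means that $H(xy)=H(x)\psi(y)+\phi(x)H(y)$.

An *immersed map* is a diagram $A_+\xrightarrow{f}B\xleftarrow{i}A_-$ of triangular DGAs and DGA maps, where $i$ is an inclusion of generators. Two immersed maps are *immersed homotopic*, written $\sim$, if there is a tame DGA isomorphism of stabilizations $\varphi:B*S\to B'*S'$ with
$$\varphi i=i',\qquad \varphi f\simeq f'.$$

### 1.2 Flow trees

Away from its cusps, a Legendrian in a 1-jet space is locally a union of 1-jets of functions, its *sheets*. Reeb chords are the critical points of positive differences of sheets. The critical value is the *height* of the chord $c$, and $I(c)$ denotes its Morse index.

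Given a metric on the base, a *tree* means a nonconstant gradient flow tree with one positive puncture $c_0$ and ordered negative punctures $c_1,\dots,c_m$; see [E, §2.2] and [RS2, §2.2]. Its edges follow the negative gradients of positive differences of sheets. The height of $c_0$ exceeds the sum of the other heights. The formal dimension is given by
$$\dim\Gamma+1=(I(c_0)-1)-\sum_{j=1}^m(I(c_j)-1)+\mu(\Gamma),\tag{1}$$
where $\mu$ is the signed count of cusp crossings of the lift of $\Gamma$ [EK, §2.3].

A tree is *rigid* if it has dimension zero and is transversely cut out. A metric is *regular* if all trees of dimension $\le0$ are rigid. Then $\partial c_0$ is the sum of the words $c_1\cdots c_m$ over the rigid trees with positive puncture $c_0$.

As in [PR], Legendrians whose trees are counted are in general position. They carry $\mathbb Z/n$-valued Maslov potentials, compatible at the ends and carried along by isotopies.

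### 1.3 Cobordisms

Fix a 1-manifold $M$ and closed Legendrian links $\Lambda_\pm\subset J^1M$, possibly empty, with regular metrics $g_\pm$ and DGAs $A_\pm$. For a positive function $k(s)$, let $k\Lambda+z$ denote the embedded Legendrian surface with sheets $k(s)F(x)+z$, where $F$ runs over the sheets of $\Lambda$.

A *conical cobordism* is an embedded Legendrian $\Sigma\subset J^1(\mathbb R_{>0}\times M)$ which, for some constants $T>0$ and $z_\pm$,

- equals $s\Lambda_-+z_-$ for $s\le e^{-T}$,
- equals $s\Lambda_++z_+$ for $s\ge e^{T}$, and
- is compact in between.

A *conical isotopy* is a smooth family of these with a common $T$. The constants $z_\pm$ may vary.

If $k$ is positive and $k(s)=s$ near $[e^{-T},e^T]$, let $\Sigma[k]$ be the result of replacing the two ends by $k\Lambda_\pm+z_\pm$. *End data* is such a function $h$ on an interval $[s_-,s_+]\subset\mathbb R_{>0}$, with $h'>0$ in the interior and
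$$h=h(s_-)+(s-s_-)^2\ \text{ near }s_-,\qquad h=h(s_+)-(s-s_+)^2\ \text{ near }s_+.$$
The chords of $\Sigma[h]$ are those of $\Lambda_-$ over $s_-$, those of $\Sigma$, and one *hatted* chord $\hat a$ over $s_+$ for each chord $a$ of $\Lambda_+$. We have $I(\hat a)=I(a)+1$.

Let $g$ be a metric equal to $ds^2+g_\pm$ near $s_\pm$. It is *almost regular* if every tree of $\Sigma[h]$ of dimension $\le0$ that is not contained in the slice $s=s_+$ is rigid. For such $g$, define:

- $\mathcal A(\Sigma)$, the free algebra on the chords of $\Lambda_-$ and $\Sigma$, with $\partial$ counting rigid trees of $\Sigma[h]$;
- $i:A_-\to\mathcal A(\Sigma)$, the inclusion of generators;
- $f:A_+\to\mathcal A(\Sigma)$, the algebra map for which $f(a)$ counts the rigid trees in $s<s_+$ with positive puncture $\hat a$.

**Theorem.**

1. *These counts are finite, $\mathcal A(\Sigma)$ is a triangular DGA, and $f$ and $i$ are DGA maps. They therefore form an immersed map*
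$$D_\Sigma=\big(A_+\xrightarrow{f}\mathcal A(\Sigma)\xleftarrow{i}A_-\big).$$
2. *If $\Sigma_0$ and $\Sigma_1$ are conically isotopic, then $D_{\Sigma_0}\sim D_{\Sigma_1}$ for any choices of end data and almost regular metrics. In particular, $\mathcal A(\Sigma_0)$ and $\mathcal A(\Sigma_1)$ are stable tame isomorphic.*

This is the main theorem of Pan and Rutherford [PR, Theorem 1.2], in the detailed form of their Theorems 6.6, 6.8, 6.9 and Corollary 6.10.

### 1.4 Previous work and what is new

Embedded Lagrangian cobordisms were treated by Ekholm, Honda and Kálmán [EHK]. The only proof of the immersed theorem that I know is in [PR]. The sequel [PR2, §2.5] takes the theorem as given and relates it to surfaces with Morse minimum ends.

The proof in [PR] realizes $\mathcal A(\Sigma)$ as a subalgebra of the DGA of an auxiliary surface $L$. It then has three further stages.

- It shows by height estimates that the isomorphism induced by an isotopy of $L$ restricts to this subalgebra (Propositions 5.6 and 7.5).
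- It extracts a homotopy, using a uniqueness theorem for mapping cylinder DGAs (Propositions 2.7, 2.8 and 2.12).
- It treats isotopies that move the ends by concatenation. This needs the composition law and the homotopy invariance of composition (Propositions 3.6, 3.7 and 7.7, Lemmas 3.8 and 4.14).

**What is new here is a proof that needs none of these three stages.** We regard $\mathcal A(\Sigma)$ as a quotient of $\mathcal A(L)$, and show directly that $D_\Sigma$ is immersed homotopic to the diagram of inclusions $A_+\hookrightarrow\mathcal A(L)\hookleftarrow A_-$. So no isomorphism has to be restricted, and no homotopy has to be extracted. Moving ends are dealt with by subtracting a function of $s$ from all sheets, which changes no tree.

Several ingredients are borrowed, and all of them are proved below. The cancellation lemma goes back to Chekanov [C]; see [RS1, Theorem 2.1]. The auxiliary surface, the idea of the dimension count, the change of variable in §4, and the observation that bifurcations fix the end chords come from [PR], building on [EK]. Successive cancellation of hatted chords appears in [PR, Proposition 3.6], where it is used to study compositions. The composition law is a separate theorem, which we neither use nor reprove.

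## 2. Analytic foundations

Where a surface is $k\Lambda+z$ and the metric is a product, the edge equation is, after rescaling time,
$$\dot s=-\frac{k'(s)}{k(s)}F(x),\qquad \dot x=-\nabla F(x).\tag{2}$$
Here $F>0$ is a difference of sheets of $\Lambda$. Slices over critical points of $k$ are invariant and are not reached in finite time. Off those slices, $k$ strictly decreases along edges. Hence:

> **Trapping.** No tree crosses a critical slice. A tree with its positive puncture over a minimum of $k$, or a negative puncture over a maximum, lies in that slice.

Fix $R,\kappa>0$. A *standard pair* is a compact Legendrian surface $L\subset J^1([-R,R]\times M)$ with a metric, such that near $s=\pm R$ they equal
$$\kappa\big(1+(s\mp R)^2\big)\Lambda_\pm\qquad\text{and}\qquad ds^2+g_\pm .$$
These are the standard ends of [EK, §3.2]. We use four foundational facts, all of which are also used in [PR].

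**(F1) Genericity** [E, Theorem 1.1(a), Proposition 3.14]. A standard pair can be made regular by an arbitrarily small Legendrian isotopy and change of metric, both trivial near the ends.

**(F2) Limits of trees** [E, §3]. Let $(L_\nu,g_\nu)\to(L,g)$ smoothly, where the limit is in general position but need not be regular. Any sequence of zero-dimensional trees of $(L_\nu,g_\nu)$ has a subsequence converging to a possibly broken tree of $(L,g)$, with the same external punctures and the same total $\mu$. Near a rigid tree of $(L,g)$ there is, for large $\nu$, exactly one zero-dimensional tree of $(L_\nu,g_\nu)$, and it has the same punctures.

In a broken tree, each piece except the top one is attached by its positive puncture to a negative puncture of another piece. Fact (F2) is the compactness and persistence underlying the openness of regularity in [E, Theorem 1.1(a)].

**(F3) The DGA** [E, Theorem 1.1(b)], [EK, Lemmas 3.4 and 3.5]. For a regular standard pair, counting rigid trees defines a DGA $\mathcal A(L)$, triangular in order of height. After a fibre rescaling and a small perturbation, it equals the DGA counting holomorphic disks for an almost complex structure that is a product near the ends. For any such structure, a disk with its positive puncture over $s=\pm R$ lies in that slice.

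**(F4) Bifurcations** [EES1, §2.5], [EES2, §4.3], [EES3, §2.4], applied to standard ends as in [EK, §3.2]. Suppose the surfaces of two regular standard pairs are Legendrian isotopic relative to neighbourhoods of the ends. Join their disk-counting data by a generic path of data of the kind in (F3). Along this path the DGA changes by finitely many of the following moves and their inverses.

- *Handle slide.* This is an elementary DGA isomorphism $c\mapsto c+v$, where $c$ is the positive puncture of a nonconstant disk of formal dimension $-1$.
- *Death.* Two chords $a,b$ disappear. Just before this, $\partial a=b+v$, where $v$ involves only chords lower than $b$. The new DGA is the quotient by the ideal $(a,\partial a)$.

Two comments explain the form of these statements. In (F1), no perturbation is needed near the ends. By (2), a branch entering an end collar stays there, and such branches are those of the generic link $\Lambda_\pm$ with a free initial value of $s$, so they are already transverse. Also, [EK] takes $M=\mathbb R$, but its confinement argument uses only the holomorphic projection to the cotangent bundle of the $s$-axis near the ends, so it applies to any $M$.

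By trapping and (F3), a regular standard pair gives an immersed map
$$D(L)=\big(A_+\hookrightarrow\mathcal A(L)\hookleftarrow A_-\big).$$

## 3. Cancellation

Homotopy of maps out of a triangular DGA is an equivalence relation. We recall the standard argument; compare [FHT, §26].

A homotopy is the same as a DGA map $A\to B\otimes C^*(\Delta^1)$, where $C^*$ denotes simplicial cochains, negatively graded. Two homotopies with a common endpoint give a map to $B\otimes C^*(V)$, where $V$ is a union of two edges of $\Delta^2$. Restriction from $\Delta^2$ to $V$ is onto with acyclic kernel, so this map lifts, one generator at a time. The third edge gives transitivity, and gives symmetry when one of the two homotopies is constant.

It follows that $\sim$ is an equivalence relation, since the isomorphisms can be inverted, or stabilized and composed.

**Lemma 1.** *Let $A_+\xrightarrow{f}C\xleftarrow{i}A_-$ be an immersed map. Let $a,b$ be generators outside $i(A_-)$ with $\partial a=b+v$, where $v$ involves only generators preceding $b$. Let $p:C\to C'=C/(a,\partial a)$ be the quotient map. Then $C'$ is triangular on the remaining generators, and*
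$$\big(A_+\xrightarrow{f}C\xleftarrow{i}A_-\big)\ \sim\ \big(A_+\xrightarrow{pf}C'\xleftarrow{pi}A_-\big).$$

*Proof.* The quotient substitutes $0$ for $a$ and $v$ for $b$, which gives the first assertion. Move $a$ to the position just after $b$; the order is still triangular. Let $C_j$ be the subalgebra on the first $j$ generators $x_1,\dots,x_j$.

Define an algebra map $\rho:C\to C$ and a $(\rho,\mathrm{id})$-derivation $H$ by the following rules on generators:
$$H(b)=a,\qquad H(x_j)=0\ \ (x_j\ne b),\qquad \rho(x_j)=x_j+\partial Hx_j+H\partial x_j.$$
This is a valid recursion, because $\partial x_j\in C_{j-1}$.

We claim that $\rho$ is a chain map and that $\rho+\mathrm{id}=\partial H+H\partial$. If both hold on $C_{j-1}$, then
$$\partial\rho x_j=\partial x_j+\partial H\partial x_j=\rho\partial x_j,$$
so $\rho$ is a chain map on $C_j$. The two sides of the claimed identity are then $(\rho,\mathrm{id})$-derivations on $C_j$ that agree on generators. This proves the claim, and so $\rho\simeq\mathrm{id}$.

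The map $H$ kills every word without the letter $b$. Thus $\rho i=i$ and $\rho(a)=a+H(b+v)=0$. Then also $\rho(\partial a)=0$, so $\rho=\rho'p$ for a DGA map $\rho':C'\to C$. Extend $\rho'$ to a DGA map
$$\varphi:C'*S\to C,\qquad e\mapsto a,\quad e'\mapsto b+v.$$

Identify $e,e'$ with $a,b$. Every other generator satisfies $\varphi(x_j)=x_j+H\partial x_j$. The last term is zero if $x_j$ precedes $b$. If $x_j$ follows $a$, it lies in $C_{j-1}$, because by the recursion $\rho$ and $H$ preserve each $C_l$ containing $a$.

So $\varphi$ adds to each generator a polynomial in earlier ones. It is the composition of the corresponding elementary automorphisms, applied in increasing order, and hence is a tame isomorphism. Finally, $\varphi pi=\rho i=i$ and $\varphi pf=\rho f\simeq f$. ∎

**Lemma 2.** *If the surfaces $L_0,L_1$ of two regular standard pairs are Legendrian isotopic relative to neighbourhoods of the ends, then $D(L_0)\sim D(L_1)$.*

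*Proof.* Apply (F4). The end chords persist along the path, so they take no part in births or deaths.

By (F3), a disk with its positive puncture at an end chord lies in the end slice. It is therefore a disk for the link. It has the same formal dimension there, since a minimum does not shift gradings. A nonconstant holomorphic disk in the Riemann surface $T^*M$ has formal dimension $\ge0$: by the argument principle, this dimension is a nonnegatively weighted count of its branching. So no handle slide changes an end chord.

Thus at each stage the chords at either end span a sub-DGA, and every move fixes it. Each stage therefore has a diagram of inclusions of $A_\pm$. A handle slide is a tame isomorphism of these diagrams. A death is an immersed homotopy, by Lemma 1. ∎

## 4. The diagram of a cobordism comes from a standard pair

Fix $(\Sigma,h,g)$ as in §1.3. Take any $R>s_+$ and $0<\kappa<\min h$. Choose $\sigma\in(s_-,e^{-T})$ such that $g=ds^2+g_-$ near $[s_-,\sigma]\times M$. Choose a positive function $k$ on $[-R,R]$ such that

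- $k=h$ near $[\sigma,s_+]$, with $h$ continued past $s_+$ by its quadratic formula;
- $k=\kappa(1+(s\mp R)^2)$ near $\pm R$;
- the only critical points of $k$ are the minima $\pm R$ and the maximum $s_+$.

Extend $g$ by the product metrics. Fix a smooth function $\chi(s)$ equal to $0$ near $-R$ and to $1$ near $R$, and put
$$L=\Sigma\langle k\rangle:=\Sigma[k]-\big((1-\chi)z_-+\chi z_+\big).\tag{3}$$
For an empty end take $z_\pm=0$. Subtracting one function from all sheets is a contactomorphism that changes no difference of sheets. So $(L,g)$ is a standard pair with the same trees as $\Sigma[k]$.

The chords of $L$ are the generators of $\mathcal A(\Sigma)$, the chords $\hat a$ over $s_+$, and the chords $a$ of $\Lambda_+$ over $R$.

**Proposition 3.** *Part 1 of the Theorem holds. Moreover, $D_\Sigma\sim D(L')$ for every sufficiently small regular perturbation $(L',g')$ of $(L,g)$ as in (F1).*

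*Proof.* **Step 1: to the left of $s_+$, the trees of $L$ are those of $\Sigma[h]$.**

Only the region $s\le\sigma$ has changed. There, use the coordinate
$$u=\int_\sigma^s\frac{k}{k'}.$$
It maps $(-R,\sigma]$ diffeomorphically onto $(-\infty,0]$, and turns (2) into $\dot u=-F$, $\dot x=-\nabla F$. The same substitution with $h$ maps $(s_-,\sigma]$ onto $(-\infty,0]$ and gives the same equation. The minimum slice carries the trees of $\Lambda_-$ in both cases. This identifies the trees in $s<s_+$, with their punctures, dimensions and transversality.

**Step 2: a weight.**

Let $w(\Gamma)$ be the right side of (1), with each $I(\hat a)$ replaced by $I(a)$. It is additive over the pieces of a broken tree. We claim the following for the trees of $(L,g)$.

**(a)** If the positive puncture is unhatted, then no puncture is hatted and $w\ge1$.

**(b)** If the positive puncture is $\hat a$, then $w\ge0$. Equality holds exactly for the trees counted by $f(a)$ and for one segment from $\hat a$ to $a$. These trees are rigid and have no hatted negative puncture.

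For (a), trapping excludes hatted negative punctures, so $w=\dim\Gamma+1$. The tree lies in $s<s_+$ or in $s=R$. Its dimension is nonnegative by almost regularity of $g$ or by regularity of $g_+$, respectively.

For (b), first suppose that $\Gamma$ lies in $s<s_+$. It has no hatted negative puncture, so $w=\dim\Gamma\ge0$. Equality means exactly that $f(a)$ counts it.

Otherwise $\Gamma$ lies in $s\ge s_+$. By (2), forgetting $s$ and collapsing constant edges gives either a tree $\Gamma_M$ of $\Lambda_+$ or a point. In the first case (1) gives
$$w(\Gamma)=\dim\Gamma_M+1\ge1.$$
In the second case every edge lies over a chord of $\Lambda_+$. Branching would require three sheets with the same slope, which general position excludes. So $\Gamma$ is the segment from $\hat a$ to $a$, and it has weight and dimension zero. It is transversely cut out, because either $\hat a$ is a local maximum or $a$ is a local minimum.

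**Step 3: the differential after perturbation.**

Call a tree *relevant* if it has dimension zero and either

- its positive puncture is a generator of $\mathcal A(\Sigma)$, or
- its positive puncture is hatted and none of its negative punctures is.

Suppose that relevant trees of pairs converging to $(L,g)$ converge to a broken tree, as in (F2). We show that it has only one piece.

In the first case, apply (a) from the top piece downwards. No piece has a hatted puncture, and each has weight at least $1$. The total weight is then $1$, so there is one piece.

In the second case the total weight is $0$. By (a) and (b), every piece has weight $0$. Each therefore has a hatted positive puncture and no hatted negative puncture. No such piece can be attached to another, so again there is one piece.

In both cases the limit is a rigid relevant tree of $(L,g)$. Rigid trees are isolated, so taking the sequence of pairs to be constant shows that there are finitely many relevant trees. By (F2), the relevant trees of every sufficiently small perturbation correspond bijectively to those of $(L,g)$.

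Hence the differential of $\mathcal A(L')$ restricts to the given $\partial$ on $\mathcal A(\Sigma)$, and
$$\partial\hat a=a+f(a)+\gamma_a,\tag{4}$$
where every word of $\gamma_a$ contains a hatted letter. In particular $\mathcal A(\Sigma)$ is a triangular DGA, and $i$ is a DGA map.

**Step 4: cancel.**

Number the hatted chords $\hat a_1,\dots,\hat a_r$ by nondecreasing height in $L'$. Then $\gamma_{a_j}$ lies in the ideal $(\hat a_1,\dots,\hat a_{j-1})$. Order the generators in three blocks: those of $\mathcal A(\Sigma)$, those of $A_+$, and the hatted chords. Order each block by height. This order is triangular.

Cancel the pairs $(\hat a_1,a_1),\dots,(\hat a_r,a_r)$ in turn. At the $j$th step the earlier hatted chords are already zero, so (4) reads
$$\partial\hat a_j=a_j+f(a_j),$$
and Lemma 1 applies.

The final quotient is $\mathcal A(\Sigma)$. The composite quotient map $P$ is a DGA map that fixes $\mathcal A(\Sigma)$ and sends $a_j$ to $f(a_j)$. Therefore $f=P|_{A_+}$ is a DGA map, and Lemma 1 gives $D(L')\sim D_\Sigma$. ∎

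## 5. Invariance

It remains to prove part 2 of the Theorem. Let $\Sigma_t$, $0\le t\le1$, be a conical isotopy. Give $\Sigma_0$ and $\Sigma_1$ arbitrary end data and almost regular metrics.

Take $T$ valid for the whole isotopy, and at least as large as the values used for the two choices of end data. Choose $R>e^T$, $\kappa$ and $\chi$ that serve for both cobordisms in §4, and let $k_0,k_1$ be the functions chosen there. Let $k_*$ be any positive function on $[-R,R]$ that equals $s$ near $[e^{-T},e^T]$ and equals $\kappa(1+(s\mp R)^2)$ near $\pm R$.

Formula (3) gives Legendrian isotopies
$$\Sigma_0\langle k_0\rangle\ \rightsquigarrow\ \Sigma_0\langle k_*\rangle\ \rightsquigarrow\ \Sigma_1\langle k_*\rangle\ \rightsquigarrow\ \Sigma_1\langle k_1\rangle .$$
The middle one is $\Sigma_t\langle k_*\rangle$. The outer two interpolate linearly between $k_j$ and $k_*$. These functions stay positive, and equal $s$ near the nonconical part of $\Sigma_j$, so the surfaces stay embedded. All three isotopies are constant near $s=\pm R$, because (3) removes the constants $z_\pm(t)$.

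Let $L_j'$ be a small regular perturbation of $\Sigma_j\langle k_j\rangle$. Then $L_0'$ and $L_1'$ are isotopic relative to neighbourhoods of the ends. Proposition 3 and Lemma 2 give
$$D_{\Sigma_0}\sim D(L_0')\sim D(L_1')\sim D_{\Sigma_1}.$$
This completes the proof of the Theorem. ∎

## References

[C] Yu. Chekanov, *Differential algebra of Legendrian links*, Invent. Math. 150 (2002), 441–483.

[E] T. Ekholm, *Morse flow trees and Legendrian contact homology in 1-jet spaces*, Geom. Topol. 11 (2007), 1083–1224.

[EES1] T. Ekholm, J. Etnyre and M. Sullivan, *The contact homology of Legendrian submanifolds in $\mathbb R^{2n+1}$*, J. Differential Geom. 71 (2005), 177–305.

[EES2] T. Ekholm, J. Etnyre and M. Sullivan, *Orientations in Legendrian contact homology and exact Lagrangian immersions*, Internat. J. Math. 16 (2005), 453–532.

[EES3] T. Ekholm, J. Etnyre and M. Sullivan, *Legendrian contact homology in $P\times\mathbb R$*, Trans. Amer. Math. Soc. 359 (2007), 3301–3335.

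[EHK] T. Ekholm, K. Honda and T. Kálmán, *Legendrian knots and exact Lagrangian cobordisms*, J. Eur. Math. Soc. 18 (2016), 2627–2689.

[EK] T. Ekholm and T. Kálmán, *Isotopies of Legendrian 1-knots and Legendrian 2-tori*, J. Symplectic Geom. 6 (2008), 407–460.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Mathematics 205, Springer, 2001.

[PR] Y. Pan and D. Rutherford, *Functorial LCH for immersed Lagrangian cobordisms*, arXiv:1905.08730. Numbering follows the arXiv version.

[PR2] Y. Pan and D. Rutherford, *Augmentations and immersed Lagrangian fillings*, arXiv:2006.16436.

[RS1] D. Rutherford and M. Sullivan, *Cellular Legendrian contact homology for surfaces, part I*, Adv. Math. 374 (2020).

[RS2] D. Rutherford and M. Sullivan, *Cellular Legendrian contact homology for surfaces, part II*, arXiv:1608.03011.
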